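# The cost of hide and seek on random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The search information $S$ counts the bits needed to follow a shortest path through a network. Real networks are assessed by comparing $S$ with its value after degree-preserving randomization. This reference value has been known from simulations, which suggested that $S/\log_2N$ is independent of the network size $N$. We derive it rigorously for narrow degree distributions and for power laws of every exponent $\gamma>2$. For $\gamma>3$ the ratio is an explicit function of the degrees. For $2<\gamma<3$ it tends to $1/(3-\gamma)$, whatever the mean degree and the polynomial cutoff. At $\gamma=3$ size independence fails: with the natural cutoff, $S\simeq\log_2N\,\ln N/(8\ln\ln N)$. We also determine how the ability of a node to search and to hide depends on its degree.

---

A message that crosses a network must be steered at every node it passes. A short route can therefore be hard to find, in particular when it runs through hubs. Sneppen, Trusina and Rosvall [1] quantified this by the search information. They found that social, technological and biological networks are relatively hard to search compared with randomized networks of the same degrees [2], and that hubs give good access but are poor hiding places. Rosvall et al. [3] extended these simulations and proposed $S/\log_2N$ as a size-independent characteristic of each type of topology, including scale-free networks. Neither work determines the randomized value as a function of the degrees.

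Rigorous work has mainly addressed the length of shortest paths. In random network models this is of order $\ln N$ for $\gamma>3$ [4], $\ln N/\ln\ln N$ at $\gamma=3$ [5], and $\ln\ln N$ for $2<\gamma<3$ [6]. Closest to our problem, van der Hofstad and Komjáthy [7] describe the number and structure of shortest paths in the configuration model with $2<\gamma<3$. Search information further requires the probability that an unguided walker follows one of these paths. It differs from the entropy of a typical non-backtracking walk, which governs mixing times [8], because shortest paths are atypical walks. Here we determine it to leading order in all three regimes.

Suppose that a message is to go from node $i$ to node $b$, and let $k_v$ be the degree of node $v$. The search information is [1]

$$
S(i\to b)=-\log_2\sum_{\text{shortest paths}}\frac1{k_i}\prod_{v}\frac1{k_v-1},\tag{1}
$$

where $v$ runs over the interior nodes of the path. We write $S$ for its mean over pairs in the largest component. The access information $\mathcal A_i$ is its mean over targets in that component, and the hide information $\mathcal H_b$ is its mean over sources. (Ref. [1] uses sums for the last two.)

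The randomized network is drawn uniformly from all simple graphs with given degrees $k_1,\dots,k_N\ge1$. Put $L=\sum_vk_v$ and $K=\max_vk_v$, and define

$$
\nu(x)=\frac1L\sum_{k_v\le x}k_v(k_v-1),\qquad
h(x)=\frac1{L\nu(x)}\sum_{2\le k_v\le x}k_v(k_v-1)\ln(k_v-1).
$$

Thus $\nu(x)$ is the branching ratio of paths through nodes of degree at most $x$, and $h(x)$ is their mean cost per step. The letters $c,C$ denote positive constants, independent of $N$, that may change from line to line. We assume that, for some fixed $\gamma>2$ and $x_0$,

$$
\frac1L\sum_{k_v>x}k_v\le Cx^{2-\gamma}\quad(x\ge1),\qquad \nu(x_0)\ge1+c.\tag{2}
$$

The second condition ensures a giant component. We consider three classes.

- **$\gamma>3$.** Nothing more is assumed, so narrow distributions are included.
- **$\gamma=3$.** Here $K=N^{\kappa+o(1)}$ with $\kappa>0$. For some $\beta>0$, $\nu(x)=(\beta+o(1))\ln x$ uniformly as $x\to\infty$ with $x\le K$.
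- **$2<\gamma<3$.** Here $K=N^{\kappa+o(1)}$ with $\kappa>0$. For each fixed $\theta<1$, $\nu(x)\ge c_\theta x^{3-\gamma}$ on $x_0\le x\le K^\theta$, with $c_\theta>0$.

These conditions express $P(k)\propto k^{-\gamma}$ up to a cutoff. An example is $k_v=\lfloor\min\{3(N/v)^{1/(\gamma-1)},N^\kappa\}\rfloor$ with $0<\kappa\le1/(\gamma-1)$, adjusted to make $L$ even.

**Theorem.** *Fix $\varepsilon>0$, and let $i\ne b$ satisfy $k_ik_b\le N^{1-\varepsilon}$. With probability $1-O(1/\ln^2N)$, uniformly in $i$ and $b$, either the two nodes are disconnected or the following holds. For $\gamma\neq3$,*

$$
S(i\to b)=\log_2k_i+s\log_2\frac N{k_ik_b}+E,\qquad
s=\begin{cases}h(K)/\ln\nu(K),&\gamma>3,\\[2pt] 1/(3-\gamma),&2<\gamma<3,\end{cases}\tag{3}
$$

*where $|E|\le\sqrt{\ln N}\,(\ln\ln N)^C$ for $\gamma>3$, and $|E|\le\varepsilon\ln N$ for $\gamma<3$. For $\gamma=3$,*

$$
S(i\to b)=\frac{2\ln K\,\ln(N/K)-\ln^2k_i-\ln^2k_b+E}{4\ln2\;\ln\ln N},\qquad |E|\le\varepsilon\ln^2N.\tag{4}
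$$

*The averaged measures obey Table I.*

| Class | $S$ | $\mathcal A_i/S$ | $\mathcal H_i/S$ |
|---|---|---|---|
| $\gamma>3$ | $\dfrac{h(K)}{\ln\nu(K)}\log_2N$ | $1-\left(1-\dfrac1s\right)z$ | $1-z$ |
| $\gamma=3$ | $\dfrac{\kappa(1-\kappa)}2\,\dfrac{\ln N}{\ln\ln N}\log_2N$ | $1-\dfrac{z^2}{2\kappa(1-\kappa)}$ | $1-\dfrac{z^2}{2\kappa(1-\kappa)}$ |
| $2<\gamma<3$ | $\dfrac{\log_2N}{3-\gamma}$ | $1-(\gamma-2)z$ | $1-z$ |

TABLE I. Information measures of randomized networks. Node $i$ has degree $N^{z+o(1)}$, and its entries apply on the event that it lies in the largest component. Each entry holds up to a factor that tends to 1 in probability.

How much does a hub gain in access, and how much does it lose in concealment? For $\gamma\ne3$, and to leading order, each bit of $\log_2k$ lowers the cost of finding the node by $s$ bits. It lowers the cost of searching from the node by only $s-1$ bits. Jensen's inequality gives $h(K)\ge\ln\nu(K)$, with equality only for regular networks, so degree heterogeneity always raises $s$ above 1. For Poisson degrees of mean $\bar k>1$, the formula becomes $s=\mathbb E\ln(1+Y)/\ln\bar k$, with $Y$ Poisson of mean $\bar k$.

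Why is $\gamma=3$ special? Above this exponent, paths are long but each step is cheap. Below it, steps are expensive but few. At $\gamma=3$ a path has many steps that each cost of order $\ln N$. Multiplying the distance $\ln N/\ln\nu(K)$ by the mean cost $h(K)$ gives the wrong constant, $\kappa/2$. The missing factor $1-\kappa$ arises because the largest hubs cannot be reached near either end of a path.

We now turn to the proof. Three lemmas serve all classes, after which we treat $\gamma\ge3$, then $\gamma<3$, and finally the averages. Write

$$
\lambda=\ln N,\quad g=\ln\lambda,\quad w=\lambda^{10},\quad W=e^{g^2},\quad \Gamma=\ln\frac N{k_ik_b}\ge\varepsilon\lambda .
$$

An event is *likely* if it has probability $1-O(\lambda^{-2})$. The notation $\tilde O$ hides a fixed power of $g$.

Let $J$ be the sum of the $K+1$ largest degrees. Condition (2) gives $L\le CN$, $K\le CN^{1/(\gamma-1)}$ and $J\le(K+1)x+CLx^{2-\gamma}$ for all $x\ge1$. Taking $x=\sqrt{N/K}$ shows that $J\le N^{1-c}$.

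Give node $v$ a set of $k_v$ stubs. The network is then a uniform pairing of the stubs without loops or multiple links. We reveal partners one at a time. Given the set $M$ of revealed pairs, the pairing is uniform among the allowed completions of $M$. Stubs outside $M$ are *free*. The following estimates use standard switching arguments [9].

**Lemma 1.** *Condition on $M$, and suppose that $L'=L-2|M|-2J>0$. Let $e,f$ be free stubs on nodes $u,v$.*

*(a) They are paired with probability at most $1/L'$.*

*(b) If $u\ne v$ are not linked in $M$, this probability is at least $(L'-k_uk_v)/L^2$.*

*(c) If disjoint node sets $U,U'$ carry $Z,Z'$ free stubs, and $|M|,Z,Z'=o(L)$, then the probability that no link joins them is at most $2L/(ZZ')$.*

*Proof.* Write $d'$ for the partner of a stub $d$. The *vicinity* of a stub consists of its node and that node's neighbors. It holds at most $J$ stubs.

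For (a), take a completion containing $ef$. Choose a free $d$ outside the vicinity of $e$, with $d'$ outside the vicinity of $f$. There are at least $L'$ choices. Replacing $ef,dd'$ by $ed,fd'$ gives an allowed completion, from which the original and $d$ can be recovered. This proves (a).

For (b), take a completion with no link $uv$. Choose a free $d$ outside the vicinity of $e'$, with $d'$ outside the vicinity of $f'$. Again there are at least $L'$ choices. Replace the three distinct pairs $ee',ff',dd'$ by $ef,e'd,f'd'$. No new link is a loop or was present before. The new links are also distinct: $e'$ and $f'$ lie on neither $u$ nor $v$, and the last two links could coincide only if $d$ were in the vicinity of $e'$.

Each result has at most $L^2$ preimages, specified by $e'$ and $f'$. By (a), the link $uv$ is absent with probability at least $1-k_uk_v/L'$. Double counting gives (b).

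For (c), apply the last switch to completions with no link between $U$ and $U'$. Use any free $e$ on $U$ and $f$ on $U'$, and also require $d,d'$ to lie outside $U\cup U'$. There are at least $ZZ'(L'-2Z-2Z')$ choices. The result has exactly one link between the two sets, which identifies $e$ and $f$. It therefore has at most $L^2$ preimages. ∎

Part (a) allows us to count paths. Suppose that $|M|=N^{o(1)}$. Consider paths from a set of $Z$ free stubs to a set of $Z'$ free stubs, through $m=O(\lambda)$ distinct nodes untouched by $M$. Since $(L/L')^{m+1}\le2$, for nonnegative weights $\phi_t$ we have

$$
\mathbb E\sum_{\text{paths}}\prod_{t=1}^m\phi_t(v_t)\le\frac{2ZZ'}L\prod_{t=1}^m\left[\frac1L\sum_{k_v\ge2}k_v(k_v-1)\phi_t(v)\right].\tag{5}
$$

Next we explore the surroundings of $i$ and $b$ in breadth-first order. A free stub on a reached node is *open*. The *seed* of a node is the ball around it at the first radius where the number of open stubs is zero or at least $W$. Let $A$ and $B$ be these numbers for $i$ and $b$. The next proof uses the exploration method of Molloy and Reed [10].

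**Lemma 2.** *(a) With probability $1-o(1)$, the largest component has at least $cN$ nodes and all finite distances are $O(\lambda)$.*

*(b) It is likely that either $i$ and $b$ are disconnected, or their seeds are disjoint, have radii $O(g^2)$, need at most $W^2$ reveals each, and satisfy*

$$
A,B\ge W,\qquad \ln A=\ln k_i+O(g^2),\qquad\ln B=\ln k_b+O(g^2),
$$

*with all seed nodes other than $i,b$ of degree at most $W^C$.*

*Proof.* Call a node *light* if its degree is at most $x_0$. Let $Y_j$ count the open stubs on light nodes after $j$ reveals, restarting at a new node whenever a component is exhausted. A reveal consumes the revealed stub and possibly one other open stub. It adds $k_v-1$ to $Y_j$ if it reaches a new light node $v$.

For $j\le c_1N$, Lemma 1(a) shows that the partner is within $O(c_1)$ of a uniform stub in total variation. The light nodes already reached hold a fraction $O(c_1)$ of all stubs. Hence the increments of $Y_j$ dominate bounded variables of conditional mean at least $\nu(x_0)-1-O(c_1)$, which is positive for a small constant $c_1$. Azuma's inequality gives, except with probability $O(e^{-cj_0})$,

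$$
Y_j\ge cj\qquad\text{for all }j_0\le j\le c_1N.\tag{6}
$$

Taking $j=\lfloor c_1N\rfloor$ gives a component of linear size.

Completing a shell takes at least half as many reveals as there are open stubs. After time $j_0$, the number of reveals therefore grows by a factor $1+c$ per shell. So the first component is either exhausted by time $j_0$, or takes $j\le c_1N$ reveals within radius $j_0+O(\ln j)$.

For (a), take $j_0=C\lambda$. If the exploration from $i$ survives, it has $cN$ open stubs within radius $O(\lambda)$. If $b$ has not been reached, explore from $b$. Apply Lemma 1(a) to all the other free stubs: each reveal hits one of these open stubs with probability at least $(cN-2J)/L$. Except with probability $O(N^{-3})$, within $O(\lambda)$ reveals we either hit one or exhaust the component of $b$. A union bound over pairs proves (a).

For (b), take $j_0=g^2$. Then (6) bounds the radii by $O(g^2)$, and each shell takes fewer than $W$ reveals. Grow the two seeds in turn. By (2), for large $C$ a reveal finds a degree above $W^C$ with probability $O(W^{-3})$. It lands on $b$ during the first growth, or on the first seed during the second, with probability $O((K+W^{C+2})/L)$. Sum over the at most $2W^2$ reveals. Finally, $A=k_i$ if $k_i\ge W$, and otherwise $\ln A=O(g^2)$. The same holds for $B$. ∎

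When can two seeds be joined without visiting expensive nodes? The next lemma shows that it suffices to have enough paths in expectation, provided each permitted degree is small compared with the number of paths arriving from either side.

**Lemma 3.** *Condition on seeds as in Lemma 2(b). Choose degree caps $y_1,\dots,y_m$, with $1\le m=O(\lambda)$, and numbers $1\le\alpha_t\le\nu(y_t)$. Put*

$$
Z_t=A\alpha_1\cdots\alpha_t,\qquad Z'_t=B\alpha_t\cdots\alpha_m,\qquad\Lambda=Z_mB/L .
$$

*Suppose that $\lambda^2\le\Lambda\le\lambda^4$, and that $Z_t,Z'_t\ge w^2y_t$ for all $t$. Then it is likely that the seeds are joined through $m$ further nodes $v_1,\dots,v_m$ with $k_{v_t}\le y_t$.*

*Proof.* Put $Z_0=A$ and $\delta=\lambda^{-2}$. Since $Z_{t-1}Z'_t=\Lambda L$ and $B\ge W$,

$$
y_tZ_{t-1}\le L/w,\qquad Z_m\le L/w,\qquad y_t^2\le\alpha_tL/w.\tag{7}
$$

In round 0, mark the $A$ open stubs of the first seed. In round $t$, reveal in turn the partners of the stubs marked in round $t-1$, skipping those already paired. Whenever this reaches a new node of degree at most $y_t$, mark its other stubs, up to a total of $Z_t$ marks. Nodes of either seed do not count as new. There are $O(\lambda L/w)$ reveals altogether, so $L'\ge(1-\delta)L$ throughout.

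Lemma 1(a) and (7) control three losses.

1. The expected number of reveals in round $t$ that land on a stub marked in round $t-1$ or $t$ is at most $4Z_{t-1}/w$.
2. Rounds $1,\dots,t$ contain at most $mZ_{t-1}$ reveals. Each hits a given node of degree at most $y_t$ with probability at most $2y_t/L$. The nodes so reached thus carry an expected fraction at most $2m/w$ of $\nu(y_t)$. The seeds contribute at most $(2y_t^2+W^C)/L=O(\nu(y_t)/w)$.
3. The expected fraction of the $B$ open stubs of the second seed that get paired is $O(\lambda/w)$.

By Markov's inequality and a union bound over rounds, it is likely that these losses stay below $\delta Z_{t-1}$, $\delta\nu(y_t)$ and $B/2$, respectively.

In round $t$, let the yield $\xi\in[0,y_t]$ of a reveal be $k_v-1$ if it reaches a new node $v$ with $k_v\le y_t$, and zero otherwise. The revealed stub lies on a node of degree at most $2Z_{t-1}$. For $t=1$ this holds because an outermost seed node has fewer than $W\le A$ paired stubs. As long as the second loss is within its bound, Lemma 1(b) and (7) show that $\xi$ has conditional mean at least $\mu=(1-3\delta)\alpha_t$. By convexity,

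$$
\mathbb E\left[e^{-\delta\xi/y_t}\mid\text{past}\right]\le e^{-(\delta-\delta^2/2)\mu/y_t}.
$$

Consider a fixed number $j\ge Z_{t-1}/3$ of successive yields. The probability that they sum to less than $(1-\delta)j\mu$, while that loss stays within its bound, is at most $e^{-\delta^2j\mu/(2y_t)}\le e^{-c\delta^2w^2}$.

By induction, it is likely that every round $t$ leaves at least $(1-C\delta)^tZ_t\ge Z_t/2$ of its marked stubs free. Now apply Lemma 1(c) to the nodes marked in round $m$ and the second seed. They fail to be linked with probability at most $8/\Lambda\le8\lambda^{-2}$. ∎

We can now treat $\gamma\ge3$. Here the tail in (2) is at most $C/x$, so $\nu(K)\le C\lambda$ and $K\le C\sqrt N$. Starting from $x_0$, define

$$
x_{t+1}=x_t\,\nu(x_t).
$$

Successive ratios lie between $1+c$ and $C\lambda$. Let $p,q,n$ be the first indices at which $x_t$ is at least $k_i$, $k_b$ and $\sqrt N$, respectively. Then $p,q\le n+O(1)$. The number $m_0=2n-p-q$ lies between $c\lambda/g$ and $C\lambda$.

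First we bound the distance from above. Let $p',q'$ be the last indices with $x_{p'}\le A/w^2$ and $x_{q'}\le B/w^2$. They differ from $p,q$ by $O(g^2)$. Start from $(u,u')=(p',q')$, and repeatedly raise the smaller index by one until

$$
\Lambda=\frac{A}{x_{p'}}\,\frac B{x_{q'}}\,\frac{x_ux_{u'}}L\ge\lambda^2 .
$$

Initially $\Lambda=AB/L<1$, so at the end $\Lambda\le C\lambda^3$. Use the caps

$$
x_{p'},\dots,x_{u-1},\;x_{u'-1},\dots,x_{q'},
$$

with $\alpha_t=\nu(y_t)$. On the ascending part, $Z_{t-1}=Ay_t/x_{p'}\ge w^2y_t$. On the descending part, $Z_t\ge w^2x_u\ge w^2y_t$, because $u'$ was last raised when it did not exceed $u$. The conditions on $Z'_t$ follow by symmetry, so Lemma 3 applies.

An index is raised only while $x_ux_{u'}<N$, and hence only while it is below $n$. Including the seeds, it is therefore likely that $i$ and $b$, if connected, have a path with at most $m_0+Cg^2$ interior nodes.

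Next we control all paths this short, by a truncated first-moment argument in the manner of [11]. Put $r=\lceil g^2\rceil$. Call a path from $i$ to $b$ with $m$ interior nodes *admissible* if

$$
k_{v_t}\le\bar y_t:=\min\{x_{p+r+t},\;x_{q+r+m+1-t}\}\qquad(1\le t\le m).
$$

Apply (5) with $M$ empty. The expected number of paths from $i$ that first exceed $x_{p+r+t}$ at step $t$ is at most

$$
2k_i\,\frac C{x_{p+r+t}}\prod_{j<t}\nu(x_{p+r+j})=\frac{2Ck_i}{x_{p+r+1}}=O(1/w).
$$

Sum over $t=O(\lambda)$, and argue likewise from $b$. It is then likely that all the paths in question are admissible.

For any split $m=m_1+m_2$, the expected number of admissible paths is at most

$$
\frac{2k_ik_b}L\prod_{t=1}^m\nu(\bar y_t)\le\frac2L\,x_{p+r+m_1+1}\,x_{q+r+m_2+1}.\tag{8}
$$

For $m=m_0+\lceil Cg^2\rceil$, both indices can be kept below $n+O(g^2)$, so the bound is $e^{\tilde O(1)}$. Each unit decrease of $m$ reduces it by a factor of at least $1+c$. It is thus likely that shortest paths have $m=m_0+\tilde O(1)$, and that there are at most $e^{\tilde O(1)}$ of them.

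What do these paths cost? Let $X_1,\dots,X_m$ be independent, where $X_t=\ln(k_v-1)$ for a node drawn with weight $k_v(k_v-1)$ among those of degree at most $\bar y_t$. Then $\mathbb EX_t=h(\bar y_t)$. Put $\Delta=2/(\gamma-3)$ for $\gamma>3$, and $\Delta=\lambda$ for $\gamma=3$. Condition (2) gives $\mathbb Ee^{X_t/\Delta}\le C$. Bernstein's inequality therefore yields, for $0<\tau\le\sqrt\lambda$,

$$
\mathbb P\Big(\Big|\sum_t\big(X_t-h(\bar y_t)\big)\Big|>\tau\Delta\sqrt\lambda\Big)\le2e^{-c\tau^2}.
$$

Apply (5) to each sequence of interior nodes. The expected number of admissible paths whose cost $\sum_t\ln(k_{v_t}-1)$ deviates this much is at most (8) times this probability. With $\tau$ a large power of $g$, it is likely that there is no such path for any of the relevant $m$.

The indices that define the $\bar y_t$ run from $p+\tilde O(1)$ up to $n+\tilde O(1)$, and back down to $q+\tilde O(1)$. Each value of $h$ is $O(\Delta)$. The number of shortest paths changes (1) by only $\tilde O(1)$. Consequently

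$$
S(i\to b)\ln2=\ln k_i+\sum_{p\le t<n}h(x_t)+\sum_{q\le t<n}h(x_t)+\tilde O(\Delta\sqrt\lambda).\tag{9}
$$

For $\gamma>3$, condition (2) gives $\nu(x)=\nu(K)+O(x^{-c})$ and $h(x)=h(K)+O(x^{-c})$. These errors are summable along $x_t$. Hence $(n-p)\ln\nu(K)=\ln(\sqrt N/k_i)+O(1)$, and the first sum in (9) equals $s\ln(\sqrt N/k_i)+O(1)$. The second sum is treated in the same way, which proves (3) for $\gamma>3$.

For $\gamma=3$ and $x\le K$, partial summation gives

$$
h(x)=\ln x-\frac1{\nu(x)}\int_1^x\nu(y)\frac{dy}y+O(1)=\left(\tfrac12+o(1)\right)\ln x .
$$

Terms with $\ln x_t<\lambda/g$ contribute $O(\lambda^2/g^2)$ to (9). For all other terms, $\ln x_{t+1}-\ln x_t=(1+o(1))g$. Up to $o(\lambda^2/g)$, the first sum is therefore

$$
\frac1{2g}\int_{\ln k_i}^{\lambda/2}\min\{y,\ln K\}\,dy=\frac{\ln K\,(\lambda-\ln K)-\ln^2k_i}{4g}.
$$

Adding the corresponding term for $b$ proves (4).

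For $2<\gamma<3$ a different argument is needed, since the number of shortest paths can be a power of $N$ that oscillates with the network size [7]. We avoid determining either this number or the exact distance. Instead we show that every shortest path is cheap, or else a cheap shortest path can be constructed.

Put $a=\gamma-2\in(0,1)$, so that $\nu(y)\le Cy^{1-a}$ by (2). Condition on the seeds, and define

$$
f_t=\min\{a^{-t}\ln A,\ln K\},\qquad f'_t=\min\{a^{-t}\ln B,\ln K\},\qquad F(m)=\sum_{t=1}^m\min\{f_t,f'_{m+1-t}\}.
$$

These sequences describe the familiar doubly exponential climb towards the hubs [6,7]. Both reach $\ln K$ within $O(g)$ steps.

The function $F$ bounds the cost of every short connection. To see this, put $\zeta=\ln A+g^{3/2}$ and consider paths that leave the first seed through nodes outside both seeds. By (5), the expected number whose degree first exceeds $\exp(\zeta a^{-t})$ at step $t$ is at most

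$$
2AC^t\exp\Big((1-a)\zeta\sum_{j=1}^{t-1}a^{-j}-\zeta a^{1-t}\Big)=2C^te^{-g^{3/2}}.
$$

This is negligible for $t=O(g)$. Also $\zeta=(1+o(1))\ln A$, since $\ln A\ge g^2$. The same holds from the second seed. It is therefore likely that every connection between the seeds through $m=O(g)$ nodes satisfies

$$
\sum_{t=1}^m\ln k_{v_t}\le(1+o(1))F(m).\tag{10}
$$

Let $m_*$ be the least $m$ with $(1-a)F(m)\ge(1+\varepsilon)\Gamma$. Since $\ln K\ge c\lambda$, we have $m_*=O(g)$. Both $f$ and $f'$ are nondecreasing, so

$$
F(m)=\min_{m_1+m_2=m}\Big(\sum_{t\le m_1}f_t+\sum_{t\le m_2}f'_t\Big).
$$

It follows that $F(m_*)\le F(m_*-1)+\ln K=O(\lambda)$.

We now construct a connection through exactly $m_*$ nodes. Set

$$
D_t=\min\{f_t,f'_{m_*+1-t}\},\qquad y_t=e^{\theta D_t},\qquad\alpha_t=cy_t^{1-a},
$$

and choose $\theta$ so that $\Lambda=\lambda^2$. By Lemma 2(b), this means that

$$
(1-a)\,\theta F(m_*)=\Gamma+O(g^2).\tag{11}
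$$

Thus $\theta$ is bounded below by a positive constant, and above by $1/(1+\varepsilon/2)$. Since $D_t\ge g^2$, the assumed lower bound on $\nu$ gives $1\le\alpha_t\le\nu(y_t)$ for small $c$.

The definitions give $aD_1\le\ln A$ and $aD_t\le D_{t-1}$. By induction, $D_t\le\ln A+(1-a)\sum_{j\le t}D_j$. Hence

$$
\ln\frac{Z_t}{y_t}=\ln A+\theta(1-a)\sum_{j\le t}D_j-\theta D_t-O(g)\ge(1-\theta)g^2-O(g).
$$

This exceeds $2\ln w$, and the same holds for $Z'_t$. By Lemma 3 the connection is likely to exist. By (11) its cost is at most $\Gamma/(1-a)+O(g^2)$.

A shortest path from $i$ to $b$ runs straight out through the first seed, passes $m$ outside nodes, and runs straight in through the second seed. We have just shown that $m\le m_*$. If $m=m_*$, the constructed connection is part of a shortest path. If $m<m_*$, then (10) and the definition of $m_*$ bound the cost by $(1+\varepsilon+o(1))\Gamma/(1-a)$. Crossing the seeds adds $O(g^4)$. Keeping a single term of (1), we obtain in both cases

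$$
S(i\to b)\ln2\le\ln k_i+(1+\varepsilon+o(1))\frac{\Gamma}{1-a}.\tag{12}
$$

Could many shortest paths together do better? A fractional moment rules this out. The construction shows that the distance is $O(g^2)$. For a path from $i$ to $b$, let $\Pi$ be the product of $k_v-1$ over its interior. Condition (2) gives $L^{-1}\sum_vk_v(k_v-1)^a\le C\lambda$. Summing (5), with $M$ empty, over all lengths up to $Cg^2$ yields

$$
\mathbb E\sum_{\text{paths}}\Pi^{-(1-a)}\le e^{-\Gamma+\tilde O(1)}.
$$

Since $1-a<1$, Markov's inequality makes it likely that

$$
\sum_{\text{paths}}\Pi^{-1}\le\Big(\sum_{\text{paths}}\Pi^{-(1-a)}\Big)^{1/(1-a)}\le e^{-\Gamma/(1-a)+\tilde O(1)}.
$$

Thus $S(i\to b)\ln2\ge\ln k_i+\Gamma/(1-a)-\tilde O(1)$. As $\varepsilon$ in (12) may be taken arbitrarily small and $1-a=3-\gamma$, this proves (3) for $\gamma<3$.

It remains to average. On the event of Lemma 2(a), the largest component has at least $cN$ nodes, and every connected pair has $S(i\to b)=O(\lambda^2)$. Nodes of degree above $w$ form a fraction $O(1/w)$ of all nodes. Among the remaining pairs, those violating (3) or (4) form an expected fraction $O(\lambda^{-2})$. These exceptions shift the mean by an amount that is bounded in probability. For all other pairs $\ln k_i,\ln k_b=O(g)$, which gives the values of $S$ in Table I.

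The same argument applies when one endpoint is held fixed, whatever its degree, because $Kw\le N^{1-c}$. This gives $\mathcal A_i$ and $\mathcal H_i$ and completes the proof of the theorem. ∎

The proof also shows what can be gained by taking a detour. Apply Lemma 3 with $y_t=x_0$, $\alpha_t=\nu(x_0)$ and the least $m$ for which $\Lambda\ge\lambda^2$. It gives a route between typical nodes that costs only $O(\ln N)$ bits. At $\gamma=3$ this single route is cheaper than all shortest paths combined, by a factor of at least $c\ln N/\ln\ln N$. The small gap between shortest and cheapest paths reported in [3], for $\gamma=2.4$ and $N=10^4$, is therefore not a general property of scale-free networks.

The randomization in [1] also keeps the network connected. If all degrees are at least 3, a uniform graph with those degrees is connected with probability $1-O(1/N)$ [12], so the theorem holds unchanged under that constraint. When many nodes have degree 1, imposing connectedness defines a different ensemble, which we have not treated. Our results are asymptotic, and convergence at $\gamma=3$ may be very slow.

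In summary, the degrees of a randomized network determine to leading order the cost of searching it, both on average and for individual nodes. The ratio $S/\log_2N$ is asymptotically independent of size for $\gamma\ne3$, as proposed in [3], and Eq. (3) gives its value. At $\gamma=3$ the ratio diverges. Among large random scale-free networks, those with exponent three are thus the hardest to search along shortest paths and the easiest to hide in.

---

[1] K. Sneppen, A. Trusina and M. Rosvall, Europhys. Lett. **69**, 853 (2005); arXiv:cond-mat/0407055.

[2] S. Maslov and K. Sneppen, Science **296**, 910 (2002).

[3] M. Rosvall, A. Grönlund, P. Minnhagen and K. Sneppen, Phys. Rev. E **72**, 046117 (2005).

[4] R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem, Random Struct. Algorithms **27**, 76 (2005).

[5] B. Bollobás and O. Riordan, Combinatorica **24**, 5 (2004); S. Dereich, C. Mönch and P. Mörters, arXiv:1604.00779.

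[6] R. van der Hofstad, G. Hooghiemstra and D. Znamenski, arXiv:math/0502581.

[7] R. van der Hofstad and J. Komjáthy, arXiv:1611.03639.

[8] A. Ben-Hamou and J. Salez, arXiv:1504.02429; N. Berestycki, E. Lubetzky, Y. Peres and A. Sly, arXiv:1504.01999.

[9] B. D. McKay, Ars Combin. **19A**, 15 (1985); P. Gao and Y. Ohapkin, arXiv:2007.02216; J. Larkin, B. D. McKay and F. Tian, arXiv:2510.24276.

[10] M. Molloy and B. Reed, Random Struct. Algorithms **6**, 161 (1995).

[11] S. Dereich, C. Mönch and P. Mörters, Adv. Appl. Probab. **44**, 583 (2012).

[12] L. Addario-Berry and G. Crudele, arXiv:2507.10759.
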